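\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\m}[1]{{\protect\underline{#1}}}
\newcommand{\mA}{\m{A}}
\newcommand{\mB}{\m{B}}
\newcommand{\mF}{\m{F}}
\newcommand{\mR}{\m{R}}
\newcommand{\mS}{\m{S}}
\newcommand{\cC}{\mathcal C}
\newcommand{\ccD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Set}{\mathcal Set}
\newcommand{\defemph}[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
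\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Incomplete Tambara Functors Beyond Indexing Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blumberg and Hill defined incomplete Tambara functors by restricting the exponents in Tambara's category of polynomials, and they showed that the resulting theories are classified by indexing systems. We remove the assumption that a theory is defined by restricting exponents. For every finite group $G$, we classify all algebraic theories between Green functors and Tambara functors whose coproduct is the box product.

Without additive inverses, these theories are exactly the ones given by indexing systems. With additive inverses, they correspond to partial orders on subgroups that are closed under restriction only to normal subgroups of prime index, and indexing systems account for all of them if and only if $G$ is nilpotent. We determine which of these theories survive the inversion of an element in a Tambara functor, and we show that each of them is the largest theory surviving some such localization.
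\end{abstract}

\maketitle

\section{Introduction}

A genuine equivariant commutative ring spectrum has multiplicative norms, and these make its zeroth homotopy groups into a Tambara functor \cite{Brun}. Norms are fragile. Inverting a single element can destroy some of them \cite{HH}, although the underlying Green functor structure always remains. One therefore wants to know which algebraic structures lie between Green functors and Tambara functors.

The standard answer is due to Blumberg and Hill \cite{BH}. Tambara functors are defined by the category $\cP^G$ of polynomials, or bispans,
\[
X\leftarrow S\xrightarrow{g} T\to Y
\]
of finite $G$-sets \cite{Tambara}. Requiring the exponent $g$ to lie in a wide, pullback stable, finite coproduct complete subcategory of $\Set^G$ cuts out a subcategory of $\cP^G$, and \cite[Theorem 1.4]{BH} identifies the poset of these subcategories of $\Set^G$ with the poset of indexing systems. Indexing systems are now known to classify $N_\infty$ operads \cite{BP, GW, RubinComb}. They are also equivalent to \emph{transfer systems} \cite{BBR, Rubin}. A transfer system is a conjugation invariant partial order $\to$ on the subgroups of $G$, refining inclusion, such that $H\to K$ implies $H\cap L\to L$ for every $L\le K$.

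This classification has since been extended in two directions. Stewart weakened the coproduct hypothesis on the exponents, which leads to weak indexing systems \cite{Stewart}, and the bi-incomplete theory restricts the transfers as well as the norms \cite{BHbi, Chan}. In each case a structure is specified by saying which maps of $G$-sets may occur in a polynomial. In this paper we make no assumption on the shape of the operations.

Write $\cP_\N=\cP^G$, and let $\cP_\Z$ be its additive completion. These are the algebraic theories of semi-Tambara functors and of Tambara functors. For $\kk\in\{\N,\Z\}$ and an indexing system $\cO$, let $\cP_{\cO,\kk}\subset\cP_\kk$ be the span of the polynomials with exponents in $\cO$. The trivial indexing system gives the theory $\cG_\kk$ of (semi-)Green functors.

\begin{definition}\label{def:theory}
A \defemph{theory} over $\kk$ is a subcategory $\cQ$ with $\cG_\kk\subset\cQ\subset\cP_\kk$ that contains a morphism $X\to Y\amalg Y'$ whenever it contains its two components. A \defemph{$\cQ$-algebra} is a product preserving functor from $\cQ$ to sets. The theory is \defemph{tensorial} if the forgetful functor from $\cQ$-algebras to (semi-)Green functors preserves binary coproducts, that is, if the coproduct of $\cQ$-algebras is their box product.
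\end{definition}

A theory is tensorial exactly when the forgetful functor has a right adjoint (Proposition~\ref{prop:tensorial}). The theories of Blumberg and Hill have this property \cite{BH, BHright}. For ordinary commutative rings, it is the property that characterizes the plethories of Tall--Wraith and Borger--Wieland \cite{TW, BW}.

Our first result shows that, without subtraction, this one formal property forces a theory to come from an indexing system. The classification in \cite{BH} is the case of theories defined by restricting exponents (Remark~\ref{rem:recover}).

\begin{theorem}\label{thm:introN}
The assignment $\cO\mapsto\cP_{\cO,\N}$ is an isomorphism from the poset of indexing systems to the poset of all tensorial theories over $\N$.
\end{theorem}

Tambara functors do have subtraction, and for them the answer is different.

\begin{definition}\label{def:geometric}
A \defemph{geometric transfer system} is a conjugation invariant partial order $\to$ on the subgroups of $G$, refining inclusion, such that $H\to K$ implies $H\cap L\to L$ for every \emph{normal} subgroup $L$ of \emph{prime index} in $K$.
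\end{definition}

\begin{theorem}\label{thm:introZ}
There is an isomorphism $\cC\mapsto\cP_\cC$ from the poset of geometric transfer systems to the poset of all tensorial theories over $\Z$. The relation $H\to K$ holds in $\cC$ if and only if $\cP_\cC$ contains an operation congruent to the norm $N_H^K$ modulo transfers from proper subgroups of $K$. If $\cC$ is the transfer system of an indexing system $\cO$, then $\cP_\cC=\cP_{\cO,\Z}$.
\end{theorem}

\begin{corollary}\label{cor:nilpotent}
Every tensorial theory over $\Z$ comes from an indexing system if and only if $G$ is nilpotent.
\end{corollary}

For instance, the symmetric group $\Sigma_3$ has $15$ tensorial theories over $\Z$, and $9$ of them come from indexing systems. One of the other six contains the operation $(1-[\Sigma_3/C_2])\cdot N_e^{\Sigma_3}$ but contains neither $N_e^{\Sigma_3}$ nor $N_e^{C_2}$.

The new theories occur in the problem that motivated incomplete Tambara functors. Let $\mR$ be a Tambara functor, let $a\in\mR(G/G)$, and let $\mR[a^{-1}]$ be the Green functor obtained by inverting the restrictions of $a$ levelwise. Say that a theory $\cQ$ over $\Z$ \defemph{survives} the inversion of $a$ if the Green structure on $\mR[a^{-1}]$ extends to a $\cQ$-algebra structure for which $\mR\to\mR[a^{-1}]$ is a map of $\cQ$-algebras. For indexing systems, survival is governed by a divisibility criterion of Hill--Hopkins and Blumberg--Hill \cite{HH}, \cite[\S5.4]{BH}, which B\"ohme made explicit for idempotents of the Burnside ring \cite{Bohme}. Geometric fixed points play a similar role in Hill's study of localizations of ring spectra \cite{Hill}. The following is proved as Theorems~\ref{thm:localization} and~\ref{thm:realization}.

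\begin{theorem}\label{thm:introLoc}
\leavevmode
\begin{enumerate}
\item For every $\mR$ and $a$ there is an explicit geometric transfer system $\cC_a$ such that $\cP_\cC$ survives the inversion of $a$ if and only if $\cC\subset\cC_a$.
\item For every geometric transfer system $\cC$ there are $\mR$ and $a$ such that an arbitrary theory $\cQ$ over $\Z$, tensorial or not, survives the inversion of $a$ if and only if $\cQ\subset\cP_\cC$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:theories} contains the formal properties of theories. In Section~\ref{sec:marks} we compute with operations modulo transfers, where they become ordinary polynomials. The classification is carried out in Section~\ref{sec:classification}. The tensorial hypothesis forces the polynomials coming from a theory to be spanned by monomials, and the restriction axiom then comes from positivity over $\N$ and from a congruence over $\Z$. Section~\ref{sec:localization} treats localization.

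\begin{remark}
Some hypothesis is needed for a finite classification, since every nontrivial group has infinitely many theories (Example~\ref{ex:infinite}). We do not classify the theories that are not tensorial. Our results apply to $\m{\pi}_0$ of localized ring spectra, but we do not construct a spectrum-level analogue of $\cP_\cC$.
\end{remark}

\subsection{Notation}
The group $G$ is finite, all $G$-sets are finite, and all Green functors are commutative. We abbreviate $\mR(G/K)$ to $\mR(K)$, and $\mA$ is the Burnside functor. For $r\in\mR(X)$ and $x\in X^H$, let $r_x\in\mR(H)$ be the restriction of $r$ along the map $G/H\to X$ determined by $x$. A \emph{proper transfer} in $\mR(K)$ is an element $\tr_L^K u$ with $L\ne K$. When $\kk=\N$, the words Green and Tambara carry the prefix ``semi''.

\section{Theories of polynomial operations}\label{sec:theories}

In this section we recall the additive basis of a free Tambara functor and reformulate the tensorial condition in terms of free algebras.

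\subsection{Review of polynomials}
Our references are \cite{Tambara, Strickland, BH}. For a theory $\cQ$, write $\cQ[X]=\cQ(X,-)$. This is the free $\cQ$-algebra on a class $\iota\in\cQ[X](X)$, and it is a sub-Green functor of the free Tambara functor $\cP_\kk[X]$. An element $f\in\cQ[X](Y)$ is a natural operation $r\mapsto f(r)$ on $\cQ$-algebras, and composition in $\cQ$ is substitution. That $\cP_\Z[X]$ is the free Tambara functor follows from Tambara's theorem on additive completion \cite[\S6]{Tambara}.

\begin{definition}
A \defemph{monomial} at $K\le G$ is an isomorphism class of finite $K$-sets $S$ with a $K$-map $S\to X$. Monomials form a commutative monoid $M_X(K)$ under disjoint union, which we write multiplicatively. It is free on the \defemph{variables} $[K/H,x]$, indexed by the $K$-conjugacy classes of pairs $H\le K$, $x\in X^H$.
\end{definition}

We identify the monomial $S\to X$ with the polynomial
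\[
X\leftarrow G\times_K S\to G/K\xrightarrow{=}G/K.
\]
This identification respects products, restrictions and conjugations, and
\[
[K/H,x]=N_H^K(\iota_x).
\]
Decomposing the third term of a polynomial into orbits shows that $\cP_\kk[X](K)$ is free over $\kk$ on the elements
\begin{equation}\label{eq:basis}
\tr_L^K m,\qquad L\le K,\quad m\in M_X(L),
\end{equation}
one for each $K$-conjugacy class of pairs $(L,m)$.

Let $\cC$ be a conjugation invariant partial order $\to$ refining inclusion. Call a monomial \defemph{admissible} if all of its variables $[K/H,x]$ satisfy $H\to K$, and let $M^\cC_X(K)$ be the monoid of admissible monomials. When $\cC$ is the transfer system of $\cO$, the theory $\cP_{\cO,\kk}$ is spanned by the elements \eqref{eq:basis} with $m$ admissible.

\subsection{Tensorial theories}
The coproduct of Green functors is the box product \cite{Strickland}. Recall that $(\mR\Box\mS)(K)$ is additively generated by symbols $\tr_L^K(u\otimes v)$ with $u\in\mR(L)$ and $v\in\mS(L)$. The pairing $\otimes$ is biadditive, commutes with conjugation, and satisfies the Frobenius relation
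\[
\tr_J^L(u)\otimes v=\tr_J^L(u\otimes\res^L_J v)
\]
and its mirror image. For a theory $\cQ$, multiplication defines a map
\[
\mu\colon\cQ[X]\Box\cQ[Y]\to\cQ[X\amalg Y],\qquad \tr_L^K(u\otimes v)\mapsto\tr_L^K(uv).
\]

\begin{proposition}\label{prop:tensorial}
Let $U$ be the forgetful functor from $\cQ$-algebras to Green functors. The following are equivalent:
\begin{enumerate}
\item $U$ has a right adjoint;
\item $U$ preserves all colimits;
\item $\cQ$ is tensorial;
\item $\mu$ is an isomorphism for all $X$ and $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use standard facts about many-sorted algebraic theories \cite{ARV}. Both categories are locally presentable, so (1) and (2) are equivalent. Clearly (2) implies (3), and (3) implies (4) because $\cQ[X\amalg Y]$ is the coproduct of $\cQ[X]$ and $\cQ[Y]$.

Assume (4). Sifted colimits are computed objectwise, so $U$ preserves them. Every algebra is a sifted colimit of algebras $\cQ[X]$, and binary coproducts commute with sifted colimits in each variable. Hence $U$ preserves binary coproducts. It preserves the initial object since $\cG_\kk[\emptyset]=\cP_\kk[\emptyset]$. Finite coproducts and sifted colimits generate all colimits, and (2) follows.
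\end{proof}

\begin{example}\label{ex:infinite}
For $n\ge1$ put $\cQ_n[X]=\cG_\kk[X]+n\,\cP_\kk[X]$. This is a sub-Green functor of $\cP_\kk[X]$. If $f=f_0+nf_1$ with $f_0\in\cG_\kk$, and if $g\in\cQ_n$, then $f(g)=f_0(g)+nf_1(g)$ lies in $\cQ_n$. Thus $\cQ_n$ is a theory. For $G\neq e$ it contains $k\,N_e^G$ exactly when $n$ divides $k$, so these theories are all distinct.
\end{example}

\section{Geometric fixed points of polynomials}\label{sec:marks}

For a Green functor $\mR$, let $\Phi^K\mR$ be the quotient of $\mR(K)$ by the ideal of sums of proper transfers. For $z\in\mR(K)$ and $L\le K$, the \defemph{mark} $\phi^L(z)$ is the class of $\res^K_Lz$ in $\Phi^L\mR$. This section collects the facts about marks that we need. They are in essence known: see Ullman \cite{UllmanSym} for geometric fixed points of free Tambara functors, Boltje \cite{Boltje} for mark homomorphisms, and Dress \cite{Dress} for the Burnside ring. We include the short proofs. We work over $\Z$ and regard $\cP_\N$ as a subcategory of $\cP_\Z$.

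\subsection{Norms modulo transfers}

\begin{lemma}\label{lem:norm}
In a Tambara functor, $N_H^K$ induces a ring homomorphism
\[
n_H^K\colon\Phi^H\mR\to\Phi^K\mR.
\]
These maps commute with conjugation and satisfy $n_H^Kn_J^H=n_J^K$.
\end{lemma}

\begin{proof}
Let $T$ be an $H$-set, let $r\in\mR(G\times_HT)$, and let $\tr(r)\in\mR(H)$ be its transfer. The distributive law writes $N_H^K\tr(r)$ as a sum of transfers indexed by the $K$-orbits of $\Map_H(K,T)$. The fixed points correspond to the points $t\in T^H$ and contribute $N_H^K(r_t)$. Therefore
\[
\phi^KN_H^K\tr(r)=\sum_{t\in T^H}\phi^KN_H^K(r_t).
\]
It follows that the multiplicative map $\phi^KN_H^K$ is additive and kills proper transfers. The last statement is inherited from the norms.
\end{proof}

By \eqref{eq:basis}, $\Phi^K\cP_\Z[X]$ is the polynomial ring $\Z[M_X(K)]$, and transitivity of norms gives $n_H^K[H/J,x]=[K/J,x]$.

\begin{lemma}\label{lem:substitution}
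Let $\mR$ be a Tambara functor, $r\in\mR(X)$ and $f\in\cP_\Z[X](K)$. Then $\phi^K(f(r))$ is obtained from the polynomial $\phi^K(f)$ by the substitution
\[
[K/H,x]\mapsto n_H^K\phi^H(r_x).
\]
\end{lemma}

\begin{proof}
Evaluation at $r$ is a map of Tambara functors $\cP_\Z[X]\to\mR$. It induces a ring map on $\Phi^K$ and takes $N_H^K(\iota_x)$ to $N_H^K(r_x)$.
\end{proof}

\subsection{Relations among marks}
The double coset formula gives, for $J,L\le K$ and $u\in\mR(J)$,
\begin{equation}\label{eq:marks}
\phi^L(\tr_J^Ku)=\sum_{kJ\in(K/J)^L}\phi^L(k\cdot u).
\end{equation}
Write $N_K(L,m)$ for the stabilizer in $K$ of a pair $(L,m)$.

\begin{lemma}\label{lem:triangular}
Expand a nonzero $z\in\cP_\Z[X](K)$ in the basis \eqref{eq:basis}, and let $c\cdot\tr_L^Km$ be a nonzero term with $|L|$ maximal. Then $m$ has coefficient $c\cdot[N_K(L,m):L]\neq 0$ in $\phi^L(z)$. In particular, elements of $\cP_\Z[X](K)$ are determined by their marks.
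\end{lemma}

\begin{proof}
By \eqref{eq:marks}, a basis element $\tr_J^Km_1$ with $|J|\le|L|$ contributes one copy of $m$ for each coset $kJ$ with $k\cdot(J,m_1)=(L,m)$.
\end{proof}

\begin{lemma}\label{lem:congruence}
Let $L$ be normal of prime index $p$ in $K$, and let $m\in M_X(L)$ be fixed by $K$. For $z\in\cP_\Z[X](K)$, the coefficient of $m$ in $\phi^L(z)$ is congruent modulo $p$ to the sum of the coefficients in $\phi^K(z)$ of the monomials that restrict to $m$.
\end{lemma}

\begin{proof}
It suffices to take $z=\tr_J^Km_1$. If $J=K$, the two numbers are equal. If $J=L$, then $\phi^K(z)=0$, and $m$ has coefficient $0$ or $p$ in $\phi^L(z)=\sum_{kL\in K/L}k\cdot m_1$. For any other $J$, both marks vanish.
\end{proof}

\begin{definition}
A subgroup $L\le K$ is \defemph{solvably subnormal} if there is a chain $L=L_0\le\dots\le L_n=K$, with $n\ge0$, in which each term is normal of prime index in the next.
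\end{definition}

The next lemma will show that no restrictions are forced beyond those coming from Lemma~\ref{lem:congruence}. Its proof is Dress's argument for comparing marks modulo $p$.

\begin{lemma}\label{lem:beta}
For each $K$ there is $\beta_K\in\mA(K)$ such that $\phi^K(\beta_K)=1$, and $\phi^L(\beta_K)=0$ whenever $L$ is not solvably subnormal in $K$.
\end{lemma}

\begin{proof}
Fix a prime $p$. We claim that if $\phi^L\equiv\phi^K\pmod p$ on $\mA(K)$, then $L$ is solvably subnormal. We use downward induction on $|L|$. If $L\ne K$, evaluating on $K/L$ shows that $p$ divides $[N_K(L):L]$, so $L$ is normal of index $p$ in some $J\le K$. Counting fixed points of $J/L$ gives $\phi^J\equiv\phi^L\pmod p$. By induction $J$ is solvably subnormal, and hence so is $L$.

For each $L$ that is not solvably subnormal, we can therefore choose $\alpha_L\in\mA(K)$ with $\phi^L(\alpha_L)\not\equiv\phi^K(\alpha_L)\pmod p$. The product of the elements $\alpha_L-\phi^L(\alpha_L)$ has mark zero at all such $L$, and its mark at $K$ is prime to $p$. The marks at $K$ of the elements with the required vanishing form an ideal of $\Z$, and we have shown that this ideal lies in no $p\Z$.
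\end{proof}

We fix such elements $\beta_K$ for the rest of the paper.

\section{The classification of tensorial theories}\label{sec:classification}

We first construct the theories $\cP_\cC$. We then extract a partial order from a theory and use it to prove Theorems~\ref{thm:introN} and~\ref{thm:introZ}. In both cases we show slightly more, namely that surjectivity of $\mu$ is already enough.

\subsection{Theories from geometric transfer systems}
Let $\cC$ be a geometric transfer system. Applying the restriction axiom to the stabilizers of a $K$-set, one step at a time, shows that an admissible monomial at $K$ restricts to an admissible monomial at every solvably subnormal subgroup.

\begin{definition}\label{def:PC}
Let $\cP_\cC(X,Y)$ be the set of $f\in\cP_\Z(X,Y)$ such that
\[
\phi^K(f_y)\in\Z[M^\cC_X(K)]\qquad\text{for all $K\le G$ and $y\in Y^K$.}
\]
\end{definition}

For $Y=G/K$, conjugation invariance reduces this to a condition on the marks $\phi^L(f)$ with $L\le K$.

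\begin{proposition}\label{prop:PC}
The sets $\cP_\cC(X,Y)$ form a theory. For every $m\in M_X^\cC(K)$, the element $\beta_Km$ lies in $\cP_\cC[X](K)$ and satisfies $\phi^K(\beta_Km)=m$.
\end{proposition}

\begin{proof}
The marks at $K$ of a Green operation involve only variables $[K/K,x]$, so $\cG_\Z\subset\cP_\cC$. Membership is tested on components. For composition, apply Lemma~\ref{lem:substitution} to $f_y(g)$ with $f,g\in\cP_\cC$. Each variable $[K/H,x]$ of $\phi^K(f_y)$ is replaced by a polynomial in variables $[K/J,w]$ with $J\to H\to K$, and these are admissible.

Finally, $\phi^L(\beta_Km)=\phi^L(\beta_K)\res^K_Lm$. The first factor vanishes unless $L$ is solvably subnormal, and in that case the second is admissible.
\end{proof}

In particular, whenever $H\to K$ the theory $\cP_\cC$ contains the \defemph{twisted norm}
\[
\nu_H^K=\beta_K\cdot N_H^K.
\]

\begin{lemma}\label{lem:basis}
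For each $L$ and each $m\in M^\cC_X(L)$, choose any $z_{L,m}\in\cP_\cC[X](L)$ with $\phi^L(z_{L,m})=m$. As $(L,m)$ runs through representatives of the $K$-conjugacy classes of such pairs with $L\le K$, the elements $\tr_L^Kz_{L,m}$ form a basis of $\cP_\cC[X](K)$.
\end{lemma}

\begin{proof}
The difference $\tr_L^Kz_{L,m}-\tr_L^Km$ is a combination of elements \eqref{eq:basis} indexed by subgroups of order less than $|L|$. So the elements $\tr_L^Kz_{L,m}$, together with the elements $\tr_L^Km$ for inadmissible $m$, form a basis of $\cP_\Z[X](K)$. Those of the first kind lie in $\cP_\cC$. By Lemma~\ref{lem:triangular}, no nonzero combination of those of the second kind does.
\end{proof}

Such choices exist by Proposition~\ref{prop:PC}, so we obtain the following.

\begin{corollary}\label{cor:Phi}
The mark $\phi^K$ induces an isomorphism $\Phi^K\cP_\cC[X]\cong\Z[M^\cC_X(K)]$. In particular, an element of $\cP_\cC[X](K)$ with mark zero in $\Z[M_X(K)]$ is a sum of proper transfers of elements of $\cP_\cC[X]$.
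\end{corollary}

\begin{proposition}\label{prop:PCtensorial}
The theory $\cP_\cC$ is tensorial.
\end{proposition}

\begin{proof}
Let $F_n\subset(\cP_\cC[X]\Box\cP_\cC[Y])(K)$ be the subgroup generated by the symbols $\tr_L^K(u\otimes v)$ with $|L|\le n$. Suppose that $|L|=n$. By Corollary~\ref{cor:Phi} and the Frobenius relation, the class of such a symbol in $F_n/F_{n-1}$ is a biadditive function of $\phi^L(u)\in\Z[M^\cC_X(L)]$ and $\phi^L(v)\in\Z[M^\cC_Y(L)]$. It is also unchanged when $(L,u,v)$ is conjugated by an element of $K$. By induction on $n$, the box product at $K$ is spanned by the elements
\[
\tr_L^K(\beta_Lm_1\otimes\beta_Lm_2),
\]
with one triple $(L,m_1,m_2)$ from each $K$-conjugacy class, where $m_1$ and $m_2$ are admissible. Since $M^\cC_{X\amalg Y}(L)=M^\cC_X(L)\times M^\cC_Y(L)$, their images $\tr_L^K(\beta_L^2m_1m_2)$ form a basis of $\cP_\cC[X\amalg Y](K)$ by Lemma~\ref{lem:basis}. Hence $\mu$ is an isomorphism.
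\end{proof}

\subsection{The partial order of a theory}
Let $\cQ$ be a theory over $\kk$. Marks of elements of $\cQ[X]$ are always taken in $\cP_\Z[X]$. Let $M^\cQ_X(K)$ be the set of monomials of the form $\phi^K(z)$ with $z\in\cQ[X](K)$.

\begin{definition}
The theory $\cQ$ is \defemph{monomial} if, for all $X$, $K$ and $z\in\cQ[X](K)$, every monomial with nonzero coefficient in $\phi^K(z)$ lies in $M^\cQ_X(K)$.
\end{definition}

\begin{lemma}\label{lem:order}
Let $\cQ$ be monomial. For $H\le K$, declare that $H\to K$ if $[K/H,eH]\in M^\cQ_{G/H}(K)$. This defines a conjugation invariant partial order $\cC$, and $M^\cQ_X(K)=M^\cC_X(K)$ for all $X$ and $K$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:substitution} throughout. The set $M^\cQ_X(K)$ is a submonoid of $M_X(K)$. Substituting $\iota+1$ for $\iota$ preserves $\cQ[X]$ and replaces each variable $v$ by $v+1$. Every divisor of a monomial appears in the result with positive coefficient, so $M^\cQ_X(K)$ is closed under divisors. It is therefore generated by the variables that it contains.

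We claim that $[K/H,x]\in M^\cQ_X(K)$ if and only if $H\to K$. Substituting $\iota_x$ for the generator of $\cQ[G/H]$ takes $[K/H,eH]$ to $[K/H,x]$, which gives one implication. For the other, transfer the generator of $\cQ[G/H]$ along $x\colon G/H\to X$, and substitute the result for the generator of $\cQ[X]$. This takes $[K/H,x]$ to $\sum_w[K/H,w]$, where $w$ runs through the points of $(G/H)^H$ lying over $x$. One of these points is $eH$, and the claim follows because $\cQ$ is monomial.

Conjugations are Green operations, so the claim shows that $\to$ is conjugation invariant. The identity gives $K\to K$. If $f,g\in\cQ$ satisfy $\phi^K(f)=[K/H,eH]$ and $\phi^H(g)=[H/J,eJ]$, then $\phi^K(f(g))=[K/J,eJ]$. This proves transitivity.
\end{proof}

To show that a theory is monomial, we evaluate its operations on a product. For $u\in\cP_\kk[X](L)$, let $u'$ and $u''$ be its two copies in $\cP_\kk[X\amalg X](L)$. Since norms are multiplicative, substituting $\iota'\iota''$ for $\iota$ takes $\tr_L^Km$ to $\tr_L^K(m'm'')$. If $\mu$ is surjective for $\cQ$, then each $z\in\cQ[X](K)$ satisfies an identity
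\begin{equation}\label{eq:comult}
z(\iota'\iota'')=\sum_i\tr_{L_i}^K(u_i'v_i''),\qquad u_i,v_i\in\cQ[X](L_i).
\end{equation}
Write $c_m(z)$ for the coefficient of $m$ in $\phi^K(z)$. Applying $\phi^K$ gives
\begin{equation}\label{eq:comultPhi}
\sum_mc_m(z)\,m'm''=\sum_{L_i=K}\phi^K(u_i)'\,\phi^K(v_i)''.
\end{equation}

\subsection{Theories without subtraction}
Since $N_H^K$ lies in $\cP_{\cO,\N}$ exactly when $K/H$ is admissible for $\cO$, the map $\cO\mapsto\cP_{\cO,\N}$ is an embedding of posets. Theorem~\ref{thm:introN} therefore follows from the next result.

\begin{theorem}\label{thm:N}
For a theory $\cQ$ over $\N$, the following are equivalent:
\begin{enumerate}
\item $\cQ$ is tensorial;
\item $\mu$ is surjective for all $X$ and $Y$;
\item $\cQ=\cP_{\cO,\N}$ for an indexing system $\cO$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (3). By the Frobenius relation and induction on $|L|$, the source of $\mu$ at $K$ is generated as a monoid by the symbols $\tr_L^K(m_1\otimes m_2)$ with $m_1$ and $m_2$ admissible, one for each $K$-conjugacy class. These map bijectively to a basis of the target, so $\mu$ is an isomorphism. Thus (3) implies (1), and (1) implies (2).

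Assume (2). For $z\in\cP_\N[X](K)$, let $|z|$ be the sum of the coefficients of $\phi^e(z)$. This size function is additive and multiplicative, and $|\tr_L^Km|=[K:L]$. In particular $|z(\iota'\iota'')|=|z|$.

Let $m\in M_X(K)$ be a summand of some $z\in\cQ[X](K)$, and choose such a $z$ of least size. By \eqref{eq:comultPhi}, there is an $i$ with $L_i=K$ such that $m$ is a summand of both $u_i$ and $v_i$. All terms of \eqref{eq:comult} have nonnegative size, so
\[
|z|\ge|u_i|\,|v_i|\ge|z|^2.
\]
Hence $|z|=1$ and $z=m$. So $m$ itself lies in $\cQ$, and in particular $\cQ$ is monomial. Let $\cC$ be the partial order of Lemma~\ref{lem:order}. The monomials lying in $\cQ$ are exactly the admissible ones.

If $\tr_L^Km$ is a summand of $z\in\cQ[X](K)$, then $m$ is a summand of $\res^K_Lz$ and so is admissible. Thus $\cQ[X](K)$ is the span of the elements \eqref{eq:basis} with $m$ admissible. Finally, suppose that $H\to K$ and $L\le K$. The restriction of $[K/H,eH]$ to $L$ is a monomial in $\cQ$ divisible by $[L/(H\cap L),eH]$, so $H\cap L\to L$. Therefore $\cC$ is a transfer system, which proves (3).
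\end{proof}

\begin{remark}\label{rem:recover}
Let $\ccD$ be a wide, pullback stable, finite coproduct complete subcategory of $\Set^G$. The polynomials with exponents in $\ccD$ form a theory over $\N$ \cite[\S2.2]{BH}. If $S_1\amalg S_2\to G/L$ lies in $\ccD$, then so does each $S_i\to G/L$, so $\mu$ is surjective. By Theorem~\ref{thm:N} this theory is some $\cP_{\cO,\N}$, and comparing the norms on the two sides gives $\ccD=\Set^G_\cO$. This is the classification in \cite[Theorem 1.4]{BH}.
\end{remark}

\subsection{Theories with subtraction}

\begin{theorem}\label{thm:Z}
For a theory $\cQ$ over $\Z$, the following are equivalent:
\begin{enumerate}
\item $\cQ$ is tensorial;
\item $\mu$ is surjective for all $X$ and $Y$;
\item $\cQ=\cP_\cC$ for a geometric transfer system $\cC$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:tensorial} and~\ref{prop:PCtensorial}, it remains to show that (2) implies (3).

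We first show that $\cQ$ is monomial. Fix $m\in M_X(K)$, and let $I\subset\Z$ be the ideal of coefficients $c_m(z)$ with $z\in\cQ[X](K)$. Extracting the coefficient of $m''$ in \eqref{eq:comultPhi} gives
\[
c_m(z)\,m=\phi^K\Big(\sum_{L_i=K}c_m(v_i)\,u_i\Big).
\]
Extracting the coefficient of $m$ here gives $c_m(z)\in I^2$. So $I=I^2$, and $I$ is $0$ or $\Z$. In the second case, take $z$ with $c_m(z)=1$. The displayed equation then shows that $m\in M^\cQ_X(K)$.

Let $\cC$ be the partial order of Lemma~\ref{lem:order}. Suppose that $H\to K$ and that $L$ is normal of prime index $p$ in $K$. Choose $z\in\cQ[G/H](K)$ with $\phi^K(z)=[K/H,eH]$. The monomial $m=\res^K_L[K/H,eH]$ is fixed by $K$, so by Lemma~\ref{lem:congruence} its coefficient in $\phi^L(z)$ is $1$ modulo $p$. Since $\res^K_Lz$ lies in $\cQ$, the monomial $m$ is admissible. It is divisible by $[L/(H\cap L),eH]$, so $H\cap L\to L$. Thus $\cC$ is a geometric transfer system.

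Lemma~\ref{lem:order} now gives $\cQ\subset\cP_\cC$. It also shows that all of the elements $z_{L,m}$ in Lemma~\ref{lem:basis} can be chosen in $\cQ$. So $\cQ[X](K)$ contains a basis of $\cP_\cC[X](K)$, and $\cQ=\cP_\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:introZ}]
By Definition~\ref{def:PC} and Proposition~\ref{prop:PC}, we have $H\to K$ exactly when $\cP_\cC$ contains an operation with mark $[K/H,eH]$ at $K$. Hence $\cP_\cC\subset\cP_{\cC'}$ if and only if $\cC\subset\cC'$, and Theorem~\ref{thm:Z} identifies the image of this embedding. If $\cC$ is the transfer system of $\cO$, then admissible monomials are closed under all restrictions. We may then take $z_{L,m}=m$ in Lemma~\ref{lem:basis}, which gives $\cP_\cC=\cP_{\cO,\Z}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nilpotent}]
If $G$ is nilpotent, then every subgroup of every $K\le G$ is solvably subnormal, so every geometric transfer system is a transfer system. If $G$ is not nilpotent, it has a subgroup $L$ that is not subnormal. The identity relations, together with the relations $e\to K$ for $K$ subnormal in $G$, form a geometric transfer system. It contains $e\to G$ but not $e\to L$, so it is not a transfer system.
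\end{proof}

\begin{example}\label{ex:S3}
Let $G=\Sigma_3$. Up to conjugacy, the possible strict relations are
\[
e\to C_2,\quad e\to C_3,\quad e\to G,\quad C_2\to G,\quad C_3\to G.
\]
Apart from transitivity, the only constraint on a geometric transfer system is that each of $e\to G$ and $C_2\to G$ implies $e\to C_3$. There are $4$ systems without $e\to C_3$, there are $8$ with $e\to G$, and there are $3$ others, for a total of $15$. In a transfer system, each of the three relations with target $G$ must also imply $e\to C_2$, and this leaves $9$. The element $1-[G/C_2]$ has marks $-2,0,1,1$ at $e,C_2,C_3,G$, so it can serve as $\beta_G$.
\end{example}

\section{Localization}\label{sec:localization}

We now prove Theorem~\ref{thm:introLoc}. All theories in this section are over $\Z$. For a Green functor $\mR$ and a multiplicatively closed set $\Sigma\subset\mR(G)$, the levelwise localization $\mR[\Sigma^{-1}]$ is the initial Green functor under $\mR$ in which $\Sigma$ becomes invertible. Its formation commutes with each $\Phi^K$. We write $a_K=\phi^K(a)$ for $a\in\mR(G)$, and we suppress restrictions of such elements from the notation.

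\subsection{The geometric transfer system of an element}
Let $\mR$ be a Tambara functor and let $a\in\mR(G)$. For $H\le K$, write $H\preceq_aK$ if $n_H^K(a_H)$ divides a power of $a_K$ in $\Phi^K\mR$. Equivalently, $n_H^K$ extends to a ring map $\Phi^H\mR[a^{-1}]\to\Phi^K\mR[a^{-1}]$. The second description shows that $\preceq_a$ is a conjugation invariant partial order.

\begin{definition}
Let $\cC_a$ be the set of pairs $H\le K$ such that $H\cap L\preceq_aL$ for every solvably subnormal subgroup $L$ of $K$.
\end{definition}

If $L$ is solvably subnormal in $K$ and $H\le K$, then $H\cap L$ is solvably subnormal in $H$. This shows that $\cC_a$ is transitive. The other axioms are immediate, so $\cC_a$ is the largest geometric transfer system contained in $\preceq_a$.

\begin{theorem}\label{thm:localization}
The theory $\cP_\cC$ survives the inversion of $a$ if and only if $\cC\subset\cC_a$. In that case the $\cP_\cC$-algebra structure on $\mR[a^{-1}]$ under $\mR$ is unique.
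\end{theorem}

We prove this by means of three lemmas.

\begin{lemma}\label{lem:mult}
If $H\to K$ in $\cC$ and $\mS$ is a $\cP_\cC$-algebra, then $\phi^K\nu_H^K\colon\mS(H)\to\Phi^K\mS$ is a map of multiplicative monoids.
\end{lemma}

\begin{proof}
The operations $\nu_H^K(\iota'\iota'')-\nu_H^K(\iota')\nu_H^K(\iota'')$ and $\nu_H^K(1)-1$ have mark zero at $K$. By Corollary~\ref{cor:Phi}, they are sums of proper transfers of operations in $\cP_\cC$.
\end{proof}

\begin{lemma}\label{lem:free}
Let $\mF$ be a free Tambara functor, on any set of generators, and let $\Sigma\subset\mF(G)$ be multiplicatively closed. Suppose that $n_H^K(s_H)$ is a unit in $E_K=\Phi^K\mF[\Sigma^{-1}]$ whenever $s\in\Sigma$ and $H\to K$ in $\cC$. Let $\mB$ be the initial $\cP_\cC$-algebra under $\mF$ in which $\Sigma$ is invertible. Then the map of Green functors $\mF[\Sigma^{-1}]\to\mB$ is an isomorphism.
\end{lemma}

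\begin{proof}
The algebra $\mB$ is a quotient of the coproduct of $\mF$ with copies of $\cP_\cC[G/G]$, one for each element $s^{-1}$. Since $\cP_\cC$ is tensorial, the images of these algebras generate $\mB$ as a Green functor. By Corollary~\ref{cor:Phi}, the ring $\Phi^K\mB$ is therefore generated by the image of $\Phi^K\mF$ and the elements $\phi^K\nu_H^K(s^{-1})$ with $H\to K$. By Lemma~\ref{lem:mult}, such an element is the inverse of $n_H^K(s_H)$, so it lies in the image of $E_K$. Thus $E_K\to\Phi^K\mB$ is surjective for all $K$. Induction on $|K|$ shows that $\mF[\Sigma^{-1}](K)\to\mB(K)$ is surjective.

For injectivity we construct a $\cP_\cC$-algebra $\m{\Gamma}$. By hypothesis, $n_H^K$ extends to a ring map $E_H\to E_K$ whenever $H\to K$. Let $\m{\Gamma}(X)$ be the set of families
\[
\gamma_{H,x}\in E_H\quad(H\le G,\ x\in X^H)\qquad\text{with}\qquad\gamma_{gHg^{-1},gx}=g\cdot\gamma_{H,x}.
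\]
For $f\in\cP_\cC(X,Y)$, define $f(\gamma)_{K,y}$ by evaluating the polynomial $\phi^K(f_y)$ at
\[
[K/H,x]\mapsto n_H^K(\gamma_{H,x}).
\]
This makes sense because only admissible variables occur and $K$ acts trivially on $E_K$. It respects composition by Lemma~\ref{lem:substitution}, applied to free Tambara functors, and by the transitivity of the maps $n_H^K$. So $\m{\Gamma}$ is a $\cP_\cC$-algebra, and its ring operations are componentwise.

By Lemma~\ref{lem:substitution} again, $r\mapsto(\phi^H(r_x))_{H,x}$ is a map of $\cP_\cC$-algebras $\mF\to\m{\Gamma}$. It inverts $\Sigma$ and so factors through $\mB$. The composite
\[
\mF[\Sigma^{-1}](K)\to\mB(K)\to\m{\Gamma}(K)\to\prod_{L\le K}E_L
\]
is the localization at $\Sigma$ of the mark map $\mF(K)\to\prod_{L\le K}\Phi^L\mF$. That map is injective by Lemma~\ref{lem:triangular} and passage to a filtered colimit. Since localization is exact, the composite is injective.
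\end{proof}

To pass from free Tambara functors to arbitrary ones, we use the Tambara form of the usual characteristic polynomial.

\begin{lemma}\label{lem:charpoly}
Let $\pi\colon\mF\to\mR$ be a map of Tambara functors, let $t\in\mF(G)$, and let $w\in\mF(K)$ satisfy $\pi(w)=0$. Put $d=[G:K]$. There is $\chi\in\mF(G)$ such that $\pi(\chi)=\pi(t)^d$ and $t+w$ divides $\chi$ in $\mF(K)$.
\end{lemma}

\begin{proof}
Let $T_j$ be the $G$-set of $j$-element subsets of $G/K$, and let $\sigma_j$ be the polynomial
\[
G/K\leftarrow\{(y,V)\mid y\in V\in T_j\}\to T_j\to G/G.
\]
Put $\chi=\sum_{j=0}^dt^{d-j}\sigma_j(w)$. Since $\sigma_0=1$ and $\sigma_j(0)=0$ for $j>0$, we have $\pi(\chi)=\pi(t)^d$. After restricting to $K$, we can separate the subsets that contain the fixed point $eK$ from those that do not. This gives $\res^G_K\sigma_j(w)=\tau_j+w\tau_{j-1}$, where $\tau_j$ is the contribution of the $j$-element subsets avoiding $eK$, and $\tau_{-1}=\tau_d=0$. Hence
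\[
\res^G_K\chi=(t+w)\sum_{j=0}^{d-1}t^{d-1-j}\tau_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:localization}]
Suppose that $\cP_\cC$ survives and that $H\to K$ in $\cC$. By Lemma~\ref{lem:mult}, the element $n_H^K(a_H)=\phi^K\nu_H^K(a)$ is a unit in $\Phi^K\mR[a^{-1}]$. So $\cC$ is contained in $\preceq_a$, and hence in $\cC_a$.

Conversely, suppose that $\cC\subset\cC_a$. Choose a surjection $\pi\colon\mF\to\mR$ from a free Tambara functor and a lift $\tilde a$ of $a$. Let $\Sigma\subset\mF(G)$ consist of the elements that map to units in $\mR[a^{-1}]$.

We verify the hypothesis of Lemma~\ref{lem:free}. Let $s\in\Sigma$ and $H\to K$. Since $H\preceq_aK$, the element $n_H^K(s_H)$ maps to a unit in $\Phi^K\mR[a^{-1}]$. As $\pi$ is surjective, $n_H^K(s_H)$ therefore divides $\phi^K(\tilde a^k+w)$ for some $k\ge0$ and some $w\in\mF(K)$ with $\pi(w)=0$. By Lemma~\ref{lem:charpoly}, the element $\tilde a^k+w$ divides the restriction of an element of $\Sigma$. So $n_H^K(s_H)$ is a unit in $\Phi^K\mF[\Sigma^{-1}]$, as required.

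Now form the pushout of $\mB\leftarrow\mF\to\mR$ in $\cP_\cC$-algebras. By Proposition~\ref{prop:tensorial} it is computed in Green functors, and by Lemma~\ref{lem:free} it is $\mR[\pi(\Sigma)^{-1}]=\mR[a^{-1}]$. Thus $\cP_\cC$ survives.

This pushout is the initial $\cP_\cC$-algebra under $\mR$ in which $a$ is invertible. It therefore maps under $\mR$ to $\mR[a^{-1}]$ with any other such structure. The underlying map of Green functors must be the identity, and uniqueness follows.
\end{proof}

\begin{example}
Let $G=\Sigma_3$ and $a=7-6[G/C_2]+3[G/e]\in\mA(G)$. The marks of $a$ at $e,C_2,C_3,G$ are $7,1,7,7$. Hence $\cC_a$ consists of all inclusions other than those of $e$ in the subgroups of order $2$. The largest transfer system inside $\cC_a$ has $e\to C_3$ as its only strict relation. So the largest indexing system acting on $\mA[a^{-1}]$, which is $\m{\pi}_0$ of the localized sphere, provides no norm from a proper subgroup to $G$. Nevertheless, all of the twisted norms $\nu_H^G$ act.
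\end{example}

\subsection{Realizing every tensorial theory}
Finally, we show that the theories $\cP_\cC$ appear in the study of localization even when the tensorial condition is not imposed in advance. We use the elements $\varepsilon_L\in\mA(L)$ with mark $|L|$ at $L$ and mark $0$ at every proper subgroup. They exist by the idempotent formula for the Burnside ring \cite{Gluck}. By Frobenius reciprocity, $\varepsilon_L$ annihilates proper transfers.

\begin{theorem}\label{thm:realization}
Let $\mR$ be the free Tambara functor on a countably infinite set of generators at each orbit. For every geometric transfer system $\cC$, there is $a\in\mR(G)$ such that a theory $\cQ$ survives the inversion of $a$ if and only if $\cQ\subset\cP_\cC$.
\end{theorem}

\begin{proof}
We first construct $a$ inside a copy of $\cP_\Z[G/G]\subset\mR$. Write $y_{K/H}$ for the variable $[K/H,\ast]$. We seek $a$ with
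\begin{equation}\label{eq:a}
a_K=\prod_{H\to K}\big(1+|G|\,y_{K/H}\big)\qquad\text{for all $K$,}
\end{equation}
where the product is over $K$-conjugacy classes. By \eqref{eq:marks}, the marks of $\tr_L^G(\varepsilon_Lm)$ have coefficient $|N_G(L,m)|$ at each $G$-conjugate of the pair $(L,m)$, and coefficient zero elsewhere. So every conjugation invariant family of polynomials divisible by $|G|$ is a family of marks. After subtracting $1$, the family \eqref{eq:a} is of this kind, and so $a$ exists.

The element $n_H^K(a_H)$ is a product of factors $1+|G|y_{K/J}$ with $J\to H$, including the factor for $J=H$. In the polynomial ring $\Phi^K\mR$, the elements $1+|G|y_{K/J}$ are primes, and two of them are associate only when the subgroups are $K$-conjugate. It follows that $H\preceq_aK$ if and only if $H\to K$. By Theorem~\ref{thm:localization}, every $\cQ\subset\cP_\cC$ survives.

Now let $\cQ$ be any theory that survives, and put $\mS=\mR[a^{-1}]$. The ring $E=\Phi^K\mS$ is a unique factorization domain of characteristic zero. If $g\in\cQ[W](K)$ has $\phi^K(g)=0$, then $\varepsilon_Kg=0$, and so $|K|\,\phi^K(g(s))=0$ for all $s\in\mS(W)$. Therefore
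\begin{equation}\label{eq:identity}
\phi^K(g)=0\quad\Longrightarrow\quad\phi^K(g(s))=0\text{ in $E$ for all $s\in\mS(W)$.}
\end{equation}

Let $f\in\cQ[X](K)$, and let $v_i=[K/H_i,x_i]$, for $1\le i\le r$, be the distinct variables occurring in $P=\phi^K(f)$. We must show that $H_i\to K$ for each $i$. For an element $\xi$ of a Tambara functor at $X$, put $v_i(\xi)=n_{H_i}^K\phi^{H_i}(\xi_{x_i})$. Each $v_i$ is then a ring homomorphism.

Let $u$ and $\xi$ be free generators at $X$. For $k\in\Z$, the operation $f(u+k\xi)$ lies in $\cQ$ and has mark $P(v(u)+kv(\xi))$ at $K$. By interpolation in $k$, some integer combination $\ell(u,\xi)$ of these operations satisfies
\[
\phi^K\ell(u,\xi)=d\sum_{i=1}^rP_i(v(u))\,v_i(\xi),
\]
where $d$ is a nonzero integer and $P_i=\partial P/\partial v_i\ne0$. Take further free generators $\xi_1,\dots,\xi_r,\eta_1,\dots,\eta_r$ at $X$ and $t$ at $G/G$, and form the operation
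\[
D(t)=\det\big(\ell(u,t\xi_j\eta_k)\big)_{1\le j,k\le r}
\]
of $\cQ$. After applying $\phi^K$ the matrix factors, and we obtain
\[
\phi^KD(t)=\delta\prod_iv_i(t),\qquad
\delta=d^r\det\big(v_i(\xi_j)\big)\det\big(v_i(\eta_k)\big)\prod_iP_i(v(u)).
\]
Hence $D(t_1)D(t_2)-D(t_1t_2)D(1)$ is an operation of $\cQ$ with mark zero at $K$.

We apply \eqref{eq:identity} to this operation. Take $u$, $\xi_j$ and $\eta_k$ to be elements of $\mR(X)$ whose components are distinct free generators of $\mR$, so that $\delta\ne0$ in $E$. Take $t_1=a^N$ and $t_2=a^{-N}$. The values $D(a^N)$ and $D(1)$ can be computed in $\mR$. With $\theta=\prod_in_{H_i}^K(a_{H_i})$, we get
\[
\theta^N\,\delta\cdot\phi^KD(a^{-N})=\delta^2\qquad\text{in $E$.}
\]
So every power of $\theta$ divides the nonzero element $\delta$, and $\theta$ is a unit of $E$. Thus $H_i\preceq_aK$, that is, $H_i\to K$, for every $i$. This proves that $\cQ\subset\cP_\cC$.
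\end{proof}

\begin{remark}
Every Tambara functor is $\m{\pi}_0$ of a genuine equivariant commutative ring spectrum \cite{Ullman}, and $\m{\pi}_0$ of the telescope that inverts $a$ is the levelwise localization. Each pair $(\mR,a)$ in Theorem~\ref{thm:realization} therefore comes from a localization of such a ring spectrum.
\end{remark}

\end{document}
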